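\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{Thm}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\obs}{\medskip\noindent{\bf Remark: }}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Uq}{U_q(\widehat{\mathfrak g})}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\e}{\mathbf e}

\begin{document}

\title{Elliptic Central Characters and Blocks\\ for Quantum Affine Algebras:\\ A Short Uniform Proof}
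\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper gives a short proof of the theorem of Etingof and Moura \cite{EtMo}
which classifies the blocks of finite dimensional representations of a quantum
affine algebra $\Uq$, $0<|q|<1$. The argument is the same for every simple Lie
algebra $\mathfrak g$. A proof of this kind was asked for in \cite{EtMo}.

Section 1 fixes the terminology concerning blocks.

Section 2 states the standard facts that we quote: the classification of
irreducible representations, the spectrum of the Cartan loop generators on a
tensor product, and the meromorphy and highest weight eigenvalue of the
R-matrix. None of them says anything about extensions or indecomposability.

Section 3 reviews the construction of \cite{EtMo}. For irreducible $X$ and $Y$,
the operator $R^{21}_{Y,X}(z^{-1})R_{X,Y}(z)$ is multiplication by a function
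$\xi_X(z)|_Y$, and the elliptic central character of $Y$ is the family of these
functions as $X$ varies. The theorem to be proved is

\begin{Thm}[\cite{EtMo}]\label{mainth}
Two irreducible finite dimensional type {\bf 1} representations of $\Uq$ lie in
the same block if and only if their elliptic central characters are equal.
\end{Thm}

The difficult direction is ``if''. It takes three steps.

In Section 4, we show that a tensor product of two irreducible representations
lies in a single block. The reason is that a block projector deforms with the
spectral parameter, whereas the generic tensor product has only scalar
endomorphisms. It follows that the blocks form an abelian group.

In Section 5, we look at one weight space of a product of two fundamental
representations, and find that the columns of the quantum Cartan matrix are
relations in this group.

In Section 6, we show that these relations account for every coincidence of
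elliptic central characters. A coincidence forces a ratio of eigenvalues of the
R-matrix to be meromorphic on the Riemann sphere, and its divisor tells us which
combination of the columns to take.

Let us compare this with earlier work. The proof in \cite{EtMo} rests on the
cyclicity theorem of Chari \cite{Cha} and Kashiwara \cite{Kas}, and treats each
type separately, with a computer for $E$ and $F$. Chari and Moura \cite{ChMo}
parametrized the blocks by the $\ell$-weight lattice modulo the $\ell$-root
lattice, for any $q$ that is not a root of unity. This is condition (d) of
Theorem \ref{t:main} below. They also observed that the tensor product of two
blocks lies in one block. They use the cyclicity theorem, a description of Weyl
modules deduced from results of Nakajima, and a presentation of the quotient group
in each type. Jakeli\'c and Moura \cite{JaMo} passed from this result to roots of
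unity by specialization. Kashiwara, Kim, Oh and Park \cite{KKOP} described the
blocks, for $q$ an indeterminate and in twisted types as well, by means of an
R-matrix invariant. They too use the cyclicity theorem, along with a root system
which is identified case by case. Fujita and Oh \cite{FuOh} matched the
descriptions of \cite{ChMo} and \cite{KKOP} through their theory of Q-data and
the inverse quantum Cartan matrix.

We stay in the setting of \cite{EtMo}, and what is new here is the proof. It
needs no cyclicity theorem, no Weyl modules, no knowledge of the poles of
normalized R-matrices, and no division into types. One lemma of \cite{EtMo} is
used, in a slightly extended form (Lemma \ref{l:schur}), and we prove it in full.

\section{Blocks and Their Projectors}

Let $\cC$ be a category of finite dimensional modules over a $\C$-algebra, closed
under subquotients and finite direct sums. By a constituent of an object we mean
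a simple subquotient.

\begin{defn}
{\it Linking} is the smallest equivalence relation on the simple objects of $\cC$
for which any two constituents of an indecomposable object are equivalent. We
write $\Gamma$ for the set of classes, and $\cC_\beta$ for the full subcategory
of objects with all constituents in the class $\beta\in\Gamma$.
\end{defn}

Grouping indecomposable summands, we can write any object as
$M=\bigoplus_\beta M_\beta$ with $M_\beta\in\cC_\beta$. There are no nonzero
morphisms between different $\cC_\beta$, so $\cC=\bigoplus_\beta\cC_\beta$. No
splitting of a category can separate the constituents of an indecomposable
object, so $\cC_\beta$ does not split further. Thus the $\cC_\beta$ are the
{\it blocks} of $\cC$. The projectors $p_\beta:M\to M$ onto $M_\beta$ commute
with all morphisms of $\cC$.

\section{The Category $\cC$ and the Drinfeld Realization}

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots
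$\alpha_1,\dots,\alpha_n$, fundamental weights $\omega_1,\dots,\omega_n$, highest
root $\theta=\sum\theta_i\alpha_i$ and Cartan matrix $(c_{ij})$. Normalize the
invariant form so that the $d_i=(\alpha_i,\alpha_i)/2$ are coprime positive
integers. The matrix $b_{ij}=(\alpha_i,\alpha_j)=d_ic_{ij}$ is positive definite,
and $b_{ij}\le 0$ for $i\ne j$. Fix $q$ with $0<|q|<1$, together with a value of
$\log q$. Put $q_i=q^{d_i}$ and $[m]_x=(x^m-x^{-m})/(x-x^{-1})$.

The algebra $U=\Uq$ is generated by $k_i^{\pm1},x_i^\pm$, $0\le i\le n$, subject
to the Drinfeld--Jimbo relations and to $k_0\prod_{i\ge1}k_i^{\theta_i}=1$. We
follow the conventions of \cite{FrRe}, so that
$$\Delta(k_i)=k_i\otimes k_i,\qquad
\Delta(x_i^+)=x_i^+\otimes1+k_i\otimes x_i^+,\qquad
\Delta(x_i^-)=x_i^-\otimes k_i^{-1}+1\otimes x_i^-.$$
From now on $\cC$ is the category of finite dimensional $U$-modules of type
{\bf 1}, that is, those $M$ which are sums of the weight spaces
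$M[\lambda]=\{v:\ k_iv=q^{(\lambda,\alpha_i)}v,\ 1\le i\le n\}$ over integral
weights $\lambda$. Let $D_z$ be the Hopf algebra automorphism which multiplies
$x_0^\pm$ by $z^{\pm1}$ and fixes the other generators. The pullback of $M$ by
$D_z$ is written $M(z)$.

It is convenient to write Drinfeld polynomials additively. Let $\Lambda$ be the
integral group ring of $\C^*$, with basis $\gen a$, $a\in\C^*$, and let
$\Lambda_+$ be the set of elements with nonnegative coefficients. Put $t=\gen q$.
Since $q$ has infinite order, $\Lambda$ is a free module over the Laurent
polynomial ring $A=\Z[t^{\pm1}]$. For $m\in\Z$, let $\pi\mapsto\pi^{(m)}$ be the
ring homomorphism $\Lambda\to\C$ sending $\gen a$ to $a^m$. By the Vandermonde
determinant, $\pi$ is determined by the $\pi^{(m)}$ with $m>0$, and also by those
with $m<0$. We use the same notation componentwise on $\Lambda^n$, whose standard
basis is $\e_1,\dots,\e_n$. Define two $n\times n$ matrices over $A$:
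$$C(t)=\big([c_{ij}]_{t^{d_i}}\big),\qquad
T(t)=\operatorname{diag}\big(t^{d_i}-t^{-d_i}\big).$$
The first is the quantum Cartan matrix. Its determinant is nonzero, as
$C(1)=(c_{ij})$.

By \cite{Dri,Bec}, $U$ is also generated by elements $x^\pm_{i,r}$ of weight
$\pm\alpha_i$ and commuting elements $k_i^{\pm1}$, $h_{i,m}$, where
$1\le i\le n$, $r\in\Z$, $0\ne m\in\Z$ (see \cite[\S2.2]{FrRe}). We rescale by
setting $h_{i,m}=\frac{q_i^m-q_i^{-m}}{m(q-q^{-1})}H_{i,m}$. The relations that
we need become
\begin{equation}\label{e:rel}
[H_{i,m},x^\pm_{j,r}]=\pm C_{ij}(q^m)\,x^\pm_{j,r+m},\qquad
[x^+_{i,s},x^-_{j,r}]=\delta_{ij}\,
\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},
\end{equation}
where
$$\phi_i^\pm(u)=\sum_{r\in\Z}\phi^\pm_{i,r}u^r
=k_i^{\pm1}\exp\Big(\pm\sum_{m>0}\frac{q_i^m-q_i^{-m}}{m}\,
H_{i,\pm m}u^{\pm m}\Big).$$
They give $U=U^-U^0U^+$, with $U^\pm$ generated by the $x^\pm_{i,r}$ and $U^0$ by
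the $k_i^{\pm1},H_{i,m}$.

\begin{thm}[\cite{ChPr}; see {\cite[\S2.3]{FrRe}}]\label{t:class}
The simple objects $L(\pi)$ of $\cC$ are indexed by $\pi\in\Lambda_+^n$. One has
$L(\pi)=U^-v_\pi$, where $v_\pi$ has weight $\sum_i\pi_i^{(0)}\omega_i$, is killed
by all $x^+_{i,r}$, and satisfies $H_{i,m}v_\pi=\pi_i^{(m)}v_\pi$. Thus, if
$\pi_i=\sum_j\gen{a_j}$, then $\phi_i^\pm(u)$ acts on $v_\pi$ by the expansion in
$u^{\pm1}$ of
\begin{equation}\label{e:phi}
\prod_j q_i\,\frac{1-q_i^{-1}a_ju}{1-q_ia_ju}.
\end{equation}
Moreover $L(0)=\C$, $L(\pi)(a)\cong L(\gen a\pi)$, and $L(\pi+\sigma)$ is a
constituent of $L(\pi)\otimes L(\sigma)$.
\end{thm}

Call $\sigma\in\Lambda^n$ an {\it $\ell$-weight} of $M[\mu]$ if some nonzero
$v\in M[\mu]$ satisfies $H_{i,m}v=\sigma_i^{(m)}v$ for all $i$ and all $m>0$.
Since the $H_{i,m}$ commute, the $\ell$-weights of $M[\mu]$ are those of the
spaces $Z[\mu]$, for $Z$ a constituent of $M$. The triangular form of
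$\Delta(H_{i,m})$ gives the following.

\begin{prop}[\cite{Dam}, {\cite[\S2.4]{FrRe}}]\label{p:add}
If $\sigma$ is an $\ell$-weight of $M[\mu]$ and $\sigma'$ is an $\ell$-weight of
$M'[\mu']$, then $\sigma+\sigma'$ is an $\ell$-weight of
$(M\otimes M')[\mu+\mu']$.
\end{prop}

For $X,Y\in\cC$, the universal R-matrix $\cR$ acts on $X(z)\otimes Y$ by a power
series $R_{X,Y}(z)$. It is functorial in $X$ and $Y$, and its composition with
the flip intertwines $X(z)\otimes Y$ with $Y\otimes X(z)$.

\begin{thm}\label{t:R}\hfill
\begin{enumerate}
\item \cite[\S5]{KaSo} The series $R_{X,Y}(z)$ converges near $0$ and extends to
a meromorphic function on $\C$.
\item (\cite{KhTo,Dam}; see \cite[\S3.3]{FrRe}.) Let $v_\pi,v_\sigma$ have weights
$\lambda,\mu$, and put $N(t)=T(t)C(t)^{-1}$. Then $v_\pi\otimes v_\sigma$ is an
eigenvector of $R_{L(\pi),L(\sigma)}(z)$, with eigenvalue
\begin{equation}\label{e:f}
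f_{\pi,\sigma}(z)=q^{-(\lambda,\mu)}\exp\Big(-\sum_{m>0}\frac{z^m}{m}
\sum_{i,j}\pi_i^{(m)}N_{ij}(q^m)\,\sigma_j^{(-m)}\Big).
\end{equation}
\end{enumerate}
\end{thm}

Part (b) is read off from the factorization of $\cR$ into four factors given in
the references. Two of them fix $v_\pi\otimes v_\sigma$, because each of their
nonconstant terms raises the weight of one of the two vectors. The third acts by
$q^{-(\lambda,\mu)}$. The fourth is, in our normalization,
$\exp\big(-\sum_{m>0}\frac1m\sum_{i,j}N_{ij}(q^m)H_{i,m}\otimes H_{j,-m}\big)$.

\section{The Elliptic Central Character}

The construction in this section is due to Etingof and Moura \cite[\S3]{EtMo}.
For $X,Y\in\cC$, the operator
$$\eta_{X,Y}(z)=R^{21}_{Y,X}(z^{-1})R_{X,Y}(z)$$
is meromorphic on $\C^*$ and commutes with the action of $U$ on $X(z)\otimes Y$.
It is in fact elliptic \cite{KaSo}, which explains the terminology but will play
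no role.

\begin{prop}\label{p:xi}
Let $X$ be simple. Then $\eta_{X,Y}(z)=1\otimes\xi_X(z)|_Y$ for a meromorphic
function $\xi_X(z)|_Y$ with values in $\End_U(Y)$. In particular, $\xi_X(z)|_Y$
is a scalar when $Y$ is simple. Linked simple objects give the same scalar.
\end{prop}

We deduce this from a lemma, which will be used again in Section 4. The first
paragraph of its proof is the argument of \cite[Lemma 3.2]{EtMo}.

\begin{lem}\label{l:schur}
Let $X,Y\in\cC$ with $X$ simple, and let $K$ be a field containing $\C(z)$. Let
$U$ act on $X\otimes Y\otimes K$ through $(D_z\otimes1)\Delta$. Then the space of
$K$-linear operators commuting with $U$ is $1\otimes\End_U(Y)\otimes K$.
\end{lem}

\begin{proof}
Write ${}^*M$ for the dual of $M$ defined by the inverse of the antipode. For
$a\in\C^*$, duality gives
$$\End_U(X(a)\otimes Y)\cong
\Hom_U\big(Y\otimes{}^*Y,\ ({}^*X\otimes X)(a)\big).$$
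If $\pi\ne0$, an equation $\gen a\pi=\sigma$ has only finitely many solutions
$a$. So we can choose $a$ such that the two modules on the right have no common
constituent other than $\C$. The image of a morphism between them then has only
the weight $0$. It is therefore killed by $x_0^\pm,\dots,x_n^\pm$, which have
nonzero weights, and so consists of invariant vectors. The invariants of
$({}^*X\otimes X)(a)$ form a line, by Schur's lemma. Hence, for this $a$,
$$\dim\End_U(X(a)\otimes Y)=\dim\Hom_U(Y\otimes{}^*Y,\C)=\dim\End_U(Y).$$

Now, commuting with the generators of $U$ is a finite system of linear equations
with coefficients in $\C[z^{\pm1}]$. Its rank over $K$ is at least its rank at
$z=a$. So the solutions over $K$ form a space of dimension at most
$\dim\End_U(Y)$, and this space contains $1\otimes\End_U(Y)\otimes K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:xi}]
For the first assertion, let $K$ be the field of meromorphic functions on $\C^*$.
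By functoriality of the R-matrix, $\xi_X(z)|_Y$ induces the scalar $\xi_X(z)|_Z$
on each constituent $Z$ of $Y$. If $Y$ is indecomposable, every element of
$\End_U(Y)$ has a single eigenvalue, so these scalars agree.
\end{proof}

\begin{defn}
The {\bf elliptic central character} of a simple object $Y$ is the family of
functions $\xi_X(z)|_Y$, indexed by the simple objects $X$. Given such a family
$\chi$, let $\cC_\chi$ be the full subcategory of objects all of whose
constituents have elliptic central character $\chi$.
\end{defn}

Applying $\eta$ to $v_\sigma\otimes v_\pi$, we get
\begin{equation}\label{e:xi}
\xi_{L(\sigma)}(z)|_{L(\pi)}=f_{\sigma,\pi}(z)\,f_{\pi,\sigma}(z^{-1}).
\end{equation}

\obs The coproduct in \cite{EtMo} is the opposite of ours, and the corresponding
R-matrix is $\cR^{-1}$. This inverts the functions \eqref{e:f} and \eqref{e:xi},
and so changes neither the blocks nor the collection of subcategories $\cC_\chi$.

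\medskip
Here is the precise form of Theorem \ref{mainth}. Write $V_i=L(\e_i)$ for the
fundamental representations.

\begin{thm}\label{t:main}
For $\pi,\pi'\in\Lambda^n_+$, the following are equivalent.
\begin{enumerate}
\item $L(\pi)$ and $L(\pi')$ are linked.
\item $L(\pi)$ and $L(\pi')$ have the same elliptic central character.
\item For each $i$, the ratio of $\xi_{V_i}(z)|_{L(\pi)}$ to
$\xi_{V_i}(z)|_{L(\pi')}$ is constant.
\item $\pi-\pi'\in C(t)\Lambda^n$.
\end{enumerate}
In particular, the blocks of $\cC$ are exactly the categories $\cC_\chi$.
\end{thm}

Proposition \ref{p:xi} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is
trivial. We prove (d)$\Rightarrow$(a) in Sections 4 and 5, and
(c)$\Rightarrow$(d) in Section 6.

\section{The Group of Blocks}

The next proposition takes the place of the cyclicity theorem.

\begin{prop}\label{p:oneblock}
If $X$ is simple and $Y$ is indecomposable, then $X\otimes Y$ lies in a single
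block.
\end{prop}

\begin{proof}
Let $\tau$ be a formal variable, put $z=1+\tau$, and let $U$ act on
$M=X\otimes Y\otimes\C[[\tau]]$ through $(D_z\otimes1)\Delta$. Each $M/\tau^rM$
is an object of $\cC$, and $M/\tau M=X\otimes Y$.

Fix $\beta\in\Gamma$. The projectors $p_\beta$ of the objects $M/\tau^rM$ commute
with multiplication by $\tau$ and with the maps $M/\tau^{r+1}M\to M/\tau^rM$,
since these are morphisms in $\cC$. In the limit they define a
$\C[[\tau]]$-linear operator $p(\tau)$ on $M$ which commutes with $U$. By Lemma
\ref{l:schur} with $K=\C((\tau))$, all Taylor coefficients of $p(\tau)$ lie in
$1\otimes\End_U(Y)$. In particular, the projector $p_\beta=p(0)$ of $X\otimes Y$
has the form $1\otimes p'$, where $p'$ is an idempotent of $\End_U(Y)$. As $Y$ is
indecomposable, $p'$ is $0$ or $1$.
\end{proof}

\obs The model for this argument is a classical fact of Brauer's theory: the
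reduction modulo a prime of an irreducible representation of a finite group lies
in one block.

\medskip
For $\pi\in\Lambda_+^n$, let $\bl(\pi)\in\Gamma$ be the class of $L(\pi)$.

\begin{cor}\label{c:group}
The set $\Gamma$ has an abelian group structure for which $\bl$ extends to a
homomorphism $\bl:\Lambda^n\to\Gamma$.
\end{cor}

\begin{proof}
Suppose that $L(\pi)$ and $L(\pi')$ are constituents of an indecomposable $Y$,
and let $\sigma\in\Lambda^n_+$. Then $L(\sigma+\pi)$ and $L(\sigma+\pi')$ are
constituents of $L(\sigma)\otimes Y$, so they are linked by Proposition
\ref{p:oneblock}. Thus addition in $\Lambda_+^n$ descends to $\Gamma$, and makes
it a commutative monoid.

The dual of $L(\pi)$ is simple, say ${}^*L(\pi)=L(\pi^*)$. Both $L(\pi^*+\pi)$
and $L(0)$ are constituents of $L(\pi^*)\otimes L(\pi)$. By the same proposition,
$\bl(\pi^*)+\bl(\pi)=0$. So $\Gamma$ is a group, and $\bl$ extends from the free
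commutative monoid $\Lambda_+^n$ to $\Lambda^n$.
\end{proof}

\section{The Linking Relations}

The group $C(t)\Lambda^n$ is generated by the shifted columns
$$\alpha_{i,a}=\gen a\,C(t)\,\e_i,\qquad 1\le i\le n,\quad a\in\C^*.$$
These are the monomials $A_{i,a}$ of \cite{FrRe}, written additively. In view of
Corollary \ref{c:group}, the implication (d)$\Rightarrow$(a) amounts to the
following.

\begin{prop}\label{p:root}
$\bl(\alpha_{i,a})=0$ for all $i$ and $a$.
\end{prop}

We need the cases $l=1,2$ of a well known rank one computation.

\begin{lem}\label{l:string}
Let $l\ge1$, $b\in\C^*$ and
$\pi=\big(\gen{bq_i^{-1}}+\gen{bq_i^{-3}}+\dots+\gen{bq_i^{1-2l}}\big)\e_i$.
Then $L(\pi)[l\omega_i-\alpha_i]$ is one dimensional, with $\ell$-weight
$\pi-\alpha_{i,b}$.
\end{lem}

\begin{proof}
This space is spanned by the vectors $w_r=x^-_{i,r}v_\pi$. The product
\eqref{e:phi} telescopes to $q_i^{-l}+(q_i^l-q_i^{-l})/(1-bu)$, so
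$\phi^+_{i,r}-\phi^-_{i,r}$ acts on $v_\pi$ by $(q_i^l-q_i^{-l})b^r$ for every
$r\in\Z$. By \eqref{e:rel},
$$x^+_{j,s}w_r=\delta_{ij}\,[l]_{q_i}\,b^{r+s}\,v_\pi.$$
Hence $w_0\ne0$, while $w_r-b^rw_0$ is killed by all the $x^+_{j,s}$. Since
$U=U^-U^0U^+$, the latter vector generates a submodule not containing $v_\pi$,
and so it is zero. Using \eqref{e:rel} once more,
$$H_{j,m}w_0=\pi_j^{(m)}w_0-C_{ji}(q^m)w_m
=\big(\pi_j^{(m)}-b^mC_{ji}(q^m)\big)w_0=(\pi-\alpha_{i,b})_j^{(m)}\,w_0,$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:root}]
Put
$$M=V_i(aq_i^{-1})\otimes V_i(aq_i),\qquad
\pi=\big(\gen{aq_i^{-1}}+\gen{aq_i}\big)\e_i,\qquad \mu=2\omega_i-\alpha_i.$$
By Lemma \ref{l:string} with $l=1$, $b=a$, and Proposition \ref{p:add}, the
element $\pi-\alpha_{i,a}$ is an $\ell$-weight of $M[\mu]$. So it is an
$\ell$-weight of $Z[\mu]$ for some constituent $Z$ of $M$. By the same lemma with
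$l=2$, $b=aq_i^2$, the only $\ell$-weight of $L(\pi)[\mu]$ is
$\pi-\alpha_{i,aq_i^2}$. Therefore $Z\not\cong L(\pi)$.

The top weight $2\omega_i$ of $M$ has multiplicity one, and it belongs to the
constituent $L(\pi)$. So the highest weight $\lambda$ of $Z$ satisfies
$\mu\le\lambda<2\omega_i$. This forces $\lambda=\mu$, and hence
$Z\cong L(\pi-\alpha_{i,a})$. By Proposition \ref{p:oneblock}, $Z$ is linked to
$L(\pi)$, that is, $\bl(\pi-\alpha_{i,a})=\bl(\pi)$.
\end{proof}

\obs The two constituents just found are those in the first equation of the
T-system (see \cite{Her}). We did not need to know that there are no others.

\section{Proof of Theorem \ref{t:main}: The Remaining Implication}

To prove (c)$\Rightarrow$(d) we use one property of the quantum Cartan matrix.

\begin{lem}\label{l:int}
Let $x\in\Q(t)^n$. If $C(t)x$ and $T(t)x$ lie in $A^n$, then $x\in A^n$.
\end{lem}

\begin{proof}
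Fix $\zeta\in\C^*$ and let $J=\{i:\ \zeta^{2d_i}=1\}$. For $i\notin J$, the
function $x_i$ is regular at $\zeta$, because $(t^{2d_i}-1)x_i\in A$. For
$i\in J$, put $\varepsilon_i=\zeta^{d_i}=\pm1$. Since
$[c]_{\varepsilon_i}=\varepsilon_i^{c-1}c$, we have
$d_i\varepsilon_iC_{ij}(\zeta)=\pm b_{ij}$, with the plus sign when $j=i$. As
$b_{ij}\le0$ for $i\ne j$, every nonzero $y\in\mathbb R^J$ satisfies
$$\sum_{i,j\in J}d_i\varepsilon_iC_{ij}(\zeta)\,y_iy_j\ \ge\
\sum_{i,j\in J}b_{ij}\,|y_i|\,|y_j|\ >\ 0.$$
So the real matrix $(C_{ij}(\zeta))_{i,j\in J}$ is invertible. The sums
$\sum_{j\in J}C_{ij}(t)x_j$ are regular at $\zeta$, because $C(t)x$ and the $x_j$
with $j\notin J$ are. Hence the $x_j$ with $j\in J$ are regular at $\zeta$ too.

Since $\zeta$ was arbitrary, each $x_i$ is a Laurent polynomial. It is the
quotient of an element of $A$ by the monic polynomial $t^{2d_i}-1$, so its
coefficients are integers.
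\end{proof}

Now assume (c), and put $\delta=\pi-\pi'$.

\medskip\noindent{\bf Step 1}. By \eqref{e:xi}, there are constants $\kappa_i$
such that
$$g_i(z):=\frac{f_{\e_i,\pi}(z)}{f_{\e_i,\pi'}(z)}
=\kappa_i\,\frac{f_{\pi',\e_i}(z^{-1})}{f_{\pi,\e_i}(z^{-1})}.$$
By Theorem \ref{t:R}, the first fraction is meromorphic on $\C$, with a finite
nonzero value at $0$, and the second is holomorphic near $\infty$. So $g_i$ is a
rational function, and we can write it as a finite product
$$g_i(z)=g_i(0)\prod_{b\in\C^*}(1-z/b)^{-r_{i,b}},\qquad r_{i,b}\in\Z.$$
Define $\nu\in\Lambda^n$ by $\nu_i=\sum_br_{i,b}\gen b$.

\medskip\noindent{\bf Step 2}. Compute the coefficient of $z^m/m$ in
$\log\big(g_i(z)/g_i(0)\big)$, first from this product and then from \eqref{e:f}.
Since $N(t^{-1})=-N(t)$, the result is
$$\nu^{(-m)}=-N(q^m)\,\delta^{(-m)}=T(q^{-m})\,C(q^{-m})^{-1}\,\delta^{(-m)}
\qquad\text{for all } m>0.$$
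Multiply by $\det C(q^{-m})$. An element of $\Lambda$ is determined by its images
under the homomorphisms $(\cdot)^{(-m)}$, $m>0$, so
\begin{equation}\label{e:adj}
\det C(t)\cdot\nu=T(t)\,\operatorname{adj}(C(t))\,\delta\qquad\text{in }\Lambda^n,
\end{equation}
where $\operatorname{adj}$ denotes the adjugate matrix.

\medskip\noindent{\bf Step 3}. Choose a basis $\{u_s\}$ of $\Lambda$ over $A$,
and expand $\delta=\sum_su_s\delta_{[s]}$ and $\nu=\sum_su_s\nu_{[s]}$, with
$\delta_{[s]},\nu_{[s]}\in A^n$. Put $x_{[s]}=C(t)^{-1}\delta_{[s]}\in\Q(t)^n$.
Then \eqref{e:adj} says that $T(t)x_{[s]}=\nu_{[s]}$. By Lemma \ref{l:int},
$x_{[s]}\in A^n$, and therefore
$$\delta=C(t)\sum_su_sx_{[s]}\ \in\ C(t)\Lambda^n.$$
This is (d). Theorem \ref{t:main}, and with it Theorem \ref{mainth}, is proved.
\qed

\obs The theorem identifies the set of blocks, and the set of elliptic central
characters that occur, with $\Lambda^n/C(t)\Lambda^n$. For example, for $G_2$ one
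has $\det C(t)=t^4-1+t^{-4}$, and the group is $\Lambda/(1-t^4+t^8)$. The ideal
$(1-t^4+t^8)$ is also generated by $1+t^{12}$ and $1+t^8+t^{16}$, which are the
two linking relations found for $G_2$ in \cite[\S6]{EtMo}.

\end{document}
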